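# The Optimal Range of the Decoupling Inequality for Quadratic and Sub-quadratic BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiss and Ylinen proved that the solution of a backward stochastic differential equation (BSDE) is, in $L_p$, as stable under decoupling of the Brownian motion as its data. They assume a BMO condition on $Z$, that $p\ge2$, and that $p$ exceeds a threshold. We determine the exact range of $p\in(1,\infty)$ for all quadratic and sub-quadratic growth orders, including the endpoint.

We then replace the BMO condition by integrability of $Y$, and find the critical integrability exponents. In the quadratic case, uniqueness holds in the class $\mathbb E\exp(e^{k\sup|Y|})<\infty$ for all generators with local Lipschitz constant $L_Z$ if and only if $k\ge 6L_Z$. In particular, exponential moments of all orders imply neither stability nor uniqueness, even for the generator $z|z|$.

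## 1. Introduction

### 1.1. Background

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$ with its augmented filtration. We consider
$$Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,\tag{1.1}$$
where the random generator $f$ is predictable and satisfies, for some $\theta\in[0,1]$,
$$|f(s,y_0,z_0)-f(s,y_1,z_1)|\le L_Y|y_0-y_1|+L_Z(1+|z_0|+|z_1|)^\theta|z_0-z_1|.\tag{1.2}$$
A solution consists of a continuous adapted real process $Y$ and a predictable process $Z$ with $\int_0^T(|Z_s|^2+|f(s,Y_s,Z_s)|)ds<\infty$ a.s. We write $Y_t^*=\sup_{s\le t}|Y_s|$.

Take an independent copy $W'$ of $W$. For measurable $\varphi:(0,T]\to[0,1]$ put
$$W^\varphi=\int_0^\cdot\sqrt{1-\varphi^2}\,dW+\int_0^\cdot\varphi\,dW'.$$
Substituting $W^\varphi$ for $W$ turns $(\xi,f,Y,Z)$ into its *decoupled version* $(\xi^\varphi,f^\varphi,Y^\varphi,Z^\varphi)$; see [GY, Chapters 2–4]. Given two such functions $\varphi,\psi$ and $t\in[0,T]$, set $D=1-\sqrt{1-\varphi^2}\sqrt{1-\psi^2}-\varphi\psi$ and
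$$\mathsf V_p=\Big\|\sup_{s\in[t,T]}|Y_s^\varphi-Y_s^\psi|\Big\|_p+\Big\|\Big(\int_t^TD|Z|^2ds\Big)^{\frac12}\Big\|_p+\Big\|\Big(\int_t^T|Z^\varphi-Z^\psi|^2ds\Big)^{\frac12}\Big\|_p,$$
$$\Xi=|\xi^\varphi-\xi^\psi|+\int_t^T|f^\varphi-f^\psi|(s,Y^\psi_s,Z^\psi_s)\,ds.$$
The *decoupling inequality* is the estimate
$$\mathsf V_p\le C\|\Xi\|_p\qquad\text{for all }\varphi,\psi,t.\tag{1.3}$$
The Besov regularity and the $L_p$-variation bounds for BSDEs in [GY] are derived from it.

Its hypotheses use the norm $\|c\|_{\rm BMO}^2=\sup_\tau\|\mathbb E(\int_\tau^T|c|^2ds\,|\,\mathcal F_\tau)\|_\infty$ and the *sliceable numbers*
$${\rm sl}_N(c)=\inf\max_{j\le N}\|\chi_{(\tau_{j-1},\tau_j]}c\|_{\rm BMO},$$
where the infimum runs over stopping times $0=\tau_0\le\dots\le\tau_N=T$. The relevant condition is:

**(S)** ${\rm sl}_N(|Z|^\theta)\le s_N$ for a non-increasing sequence $(s_N)_{N\ge1}\subseteq[0,\infty)$ with limit $s_\infty$.

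Under (S), and integrability conditions that imply $Y_T^*\in L_p$, inequality (1.3) is proved in [GY, Theorems 1.3 and 6.3] for $p\ge2$. If $s_\infty>0$, one needs in addition $p>p_0$, where
$$(1-1/p_0)^2\log\tfrac{p_0+1}2=(1+2\sqrt2L_Zs_\infty)^2-1.$$
We ask whether the restrictions on $p$, and condition (S) itself, are necessary.

### 1.2. Outline of the main results

**Sections 2–4.** The function $\Lambda(p)=\log p-1+1/p$ is an increasing bijection from $[1,\infty)$ onto $[0,\infty)$. Define $p_*$ by
$$\Lambda(p_*)=4^\theta m_\theta L_Z^2s_\infty^2,\qquad m_\theta=\max\{\tfrac12,(1+\theta)^{-2}\}.\tag{1.4}$$

**Theorem 1.1.** *Assume (S), $p\in(p_*,\infty)$ and $Y_T^*\in L_p$. Then (1.3) holds, with $C$ depending only on $(L_Y,L_Z,T,\theta,(s_N),p)$.*

For $s_\infty=0$ this is the whole range $p\in(1,\infty)$. For $\theta=1$ and $L_Zs_\infty=\frac12$ one has $p_0>240$ and $p_*<3.4$. The new range is optimal, already for the generators
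$$f_\theta(z)=A_\theta\, z|z|^\theta,\qquad A_\theta=\frac{2^\theta L_Z}{1+\theta},\quad z\in\mathbb R.$$
They satisfy (1.2) by Jensen's inequality, since $f_\theta'(z)=L_Z|2z|^\theta$.

**Theorem 1.2.** *Let $d=1$, $\theta\in(0,1]$ and $L_Z,s_\infty>0$. There are a terminal value $\xi$ and a solution of (1.1) with $f=f_\theta$ such that:*

1. *$|Z|^\theta\in{\rm BMO}$ and $\lim_N{\rm sl}_N(|Z|^\theta)=s_\infty$;*
2. *$Y_T^*$ and $\int_0^TZ^2ds$ have all moments, and $Y$ is bounded if $\theta=1$;*
3. *inequality (1.3) fails for every $p\in[1,p_*]$, even if restricted to $\psi=0$ and $\varphi=\chi_{(a,b]}$.*

*Background and related results.* The scheme of the proof of Theorem 1.1 (linearization, slicing, reverse Hölder inequality) is that of [GY], which builds on [BE]. We replace the exponent taken there from [Ka] by the sharp one. This step, Lemma 3.1, is the martingale form of Vasyunin's Bellman function result for Muckenhoupt weights [Va]. The further ingredients are a sharp bound for the linearizing coefficient and the realization of the extremal case by a decoupled BSDE. The latter uses martingales of Azéma–Yor type [AY].

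**Sections 5–6.** We now drop (S) and impose no integrability condition on $Z$.

**Theorem 1.3.** *Let $f(\cdot,0,0)$ be bounded and $p\in(1,\infty)$. The following hold with $C$ independent of $\varphi,\psi,t$.*

1. *Let $\theta\in(0,1)$, $r=\frac{2\theta}{1-\theta}$ and $q\in(p,\infty)$. If $Y_T^*\in L_q$ and $\mathbb E\exp(\mu\int_0^T(Y^*_s)^rds)<\infty$ for all $\mu>0$, then $\mathsf V_p\le C\|\Xi\|_q$.*
2. *Let $\theta=1$, $k>6L_Z$ and $0<\alpha<1-6L_Z/k$. If $\mathbb E\exp(e^{kY_T^*})<\infty$, then*
$$\mathsf V_p\le C\exp\big(-[\log^+(1/\|\Xi\|_1)]^\alpha\big).$$

Part (1) covers the class cExp of [GY, Theorem 1.5], because there $|Y_s|\le C+C\log^+\frac1{T-s}$. The loss $q>p$ is unavoidable (Remark 4.1). We do not claim that the modulus in part (2) is optimal. The exponents $r$ and $6L_Z$, however, cannot be lowered. Define classes $\mathcal C_k$ of solutions, and a number $k_*$, as follows.

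| | Condition defining $\mathcal C_k$ | $k_*$ |
|---|---|---|
| $0<\theta<1$ | $\mathbb E\exp((Y_T^*)^k)<\infty$ | $2\theta/(1-\theta)$ |
| $\theta=1$ | $\mathbb E\exp(e^{kY_T^*})<\infty$ | $6L_Z$ |

**Theorem 1.4.** *Let $\theta\in(0,1]$ and $L_Z,k>0$.*

1. *If $k\ge k_*$ and $f(\cdot,0,0)$ is bounded, then (1.1) has at most one solution in $\mathcal C_k$.*
2. *If $k<k_*$, then for $d=1$ there are a terminal value $\xi$ and a deterministic generator $f=f(z)$ satisfying (1.2) such that (1.1) has infinitely many solutions in $\mathcal C_k$. For one of them, and suitable $\varphi,\psi,t$, one has $\Xi=0$ and $\mathsf V_p>0$. One can take $f=f_\theta$ if $\theta<1$ or $k<2L_Z$.*

*Background and related results.* Existence is due to Kobylanski [Ko] for bounded $\xi$, to Briand and Hu [BH1] under exponential moments, and to Fan and Hu [FH] under sub-exponential moments in the sub-quadratic case. Uniqueness of unbounded solutions is known for convex generators [BH2, DHR], for perturbations and extensions of convexity [FH, FHT1, WZF, FHT3], and for terminal values that are regular functionals of a forward diffusion [BR].

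The uniqueness question for non-convex quadratic generators and terminal values with all exponential moments is raised in [FHT2, Section 5]. Theorem 1.4(2) answers it negatively; Remark 6.1 treats the generator $z_1^2-z_2^2$. Our construction uses a singular change of measure in the spirit of Föllmer [Fö]. Strict local martingales appear as a source of non-uniqueness, in a different setting, in [Xi].

### 1.3. Notation

We write $L=L_Z$ and may assume $L>0$. Constants $C$ may change from line to line. The stochastic exponential is $\mathcal E$, and $p'=p/(p-1)$. The *drift* of an Itô process is the density of its finite variation part. For $\gamma>0$ we use the $C^2$ function
$$u_\gamma(y)=\gamma^{-2}(e^{\gamma|y|}-1-\gamma|y|),$$
which satisfies
$$u_\gamma''=1+\gamma|u_\gamma'|,\qquad 0\le\gamma u_\gamma(y)\le|u_\gamma'(y)|\le e^{\gamma|y|}/\gamma.$$
Standard facts (F1)–(F3) and three elementary lemmas are collected in the Appendix.

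## 2. Linearization

### 2.1. The setting

We treat two situations simultaneously:

* $(Y^1,Z^1,f^1)=(Y^\varphi,Z^\varphi,f^\varphi)$ and $(Y^0,Z^0,f^0)=(Y^\psi,Z^\psi,f^\psi)$;
* $(Y^0,Z^0)$ and $(Y^1,Z^1)$ both solve (1.1), in which case we put $f^i=f$, $\varphi=\psi=0$ and $\Xi=0$.

Decoupling preserves distributions and (1.2), and the decoupled processes solve the decoupled equation. This is [GY, Proposition 2.5, Theorem 3.3, Remark 3.4], applied after stopping if necessary.

We work in the filtration of $\overline W=(W,W')$. Let $\overline Z^1=(\sqrt{1-\varphi^2}Z^1,\varphi Z^1)$, and define $\overline Z^0$ likewise with $\psi$. Put $U=Y^1-Y^0$, $\widehat U_s=\sup_{v\in[t,s]}|U_v|$ and $\zeta=\overline Z^1-\overline Z^0$. Then $0\le D\le1$ and
$$|\zeta|^2=D(|Z^0|^2+|Z^1|^2)+(1-D)|Z^1-Z^0|^2.\tag{2.1}$$
Hence, in the first situation,
$$\mathsf V_p\le\|\widehat U_T\|_p+3\Big\|\Big(\int_t^T|\zeta|^2ds\Big)^{1/2}\Big\|_p.$$
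With the convention $0/0=0$, set
$$a=(f^1-f^0)(\cdot,Y^0,Z^0),\qquad c=\big[f^1(\cdot,Y^1,Z^1)-f^1(\cdot,Y^1,Z^0)\big]\frac{\zeta}{|\zeta|^2}.$$
Then there is a predictable $b$ with $|b|\le L_Y$ such that
$$dU=-(a+bU)\,ds+\zeta\,(d\overline W-c\,ds).\tag{2.2}$$

### 2.2. Basic estimates

**Lemma 2.1.** *One has $|c|^2\le m_\theta L^2\big[2+(1+2|Z^0|)^{2\theta}+(1+2|Z^1|)^{2\theta}\big]$.*

*Proof.* Let $g=f^1(s,Y_s^1,\cdot)$. Apply (1.2) along finer and finer partitions of a segment, and then use Lemma A.1. With $x_i=1+2|z_i|$ this gives
$$|g(z_1)-g(z_0)|\le L|z_1-z_0|\int_0^1((1-v)x_0+vx_1)^\theta dv\le L|z_1-z_0|\sqrt{m_\theta(x_0^{2\theta}+x_1^{2\theta})}.$$
If $Z^0\cdot Z^1\ge0$, then $|\zeta|\ge|Z^1-Z^0|$ by (2.1), and the claim follows. Otherwise $|\zeta|^2\ge|Z^0|^2+|Z^1|^2$. In this case we apply the estimate to the pairs $(0,Z^0)$ and $(0,Z^1)$, add, and use the Cauchy–Schwarz inequality. ∎

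**Lemma 2.2.** *(1) Let $\sigma\ge t$ be a stopping time, $w=\mathcal E(\int\chi_{(t,\sigma]}c\,d\overline W)$ and $\Theta=|U_\sigma|+\int_t^\sigma|a|ds$. If $w_T^*(1+\widehat U_\sigma+\Theta)\in L_1$, then*
$$|U_{s\wedge\sigma}|\le e^{L_YT}\,\mathbb E\Big(\frac{w_T}{w_s}\Theta\,\Big|\,\mathcal F_s\Big),\qquad s\in[t,T].$$
*(2) For $p\in(1,\infty)$ and $C=C(p,L_Y,T)$,*
$$\Big\|\Big(\int_t^T|\zeta|^2ds\Big)^{\frac12}\Big\|_p\le C\Big[\|\widehat U_T\|_p+\|\Xi\|_p+\Big\|\Big(\int_t^T\widehat U^2|c|^2ds\Big)^{\frac12}\Big\|_p\Big].$$

*Proof.* (1) Let $B_s=\exp\int_t^sb\,dv$. By (2.2), both $w$ and $w(BU+\int_t^\cdot Ba\,dv)$ are local martingales on $[t,\sigma]$. They have integrable majorants, so they are martingales, and the claim follows.

(2) Let $\tau\geq t$ be a stopping time for which $J=\int_t^\tau|\zeta|^2ds$ is bounded. Itô's formula for $U^2$ and the bound $2|U||c||\zeta|\le\frac12|\zeta|^2+2U^2|c|^2$ give
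$$\tfrac12J\le C(\widehat U_T^2+\Xi^2)+2\int_t^T\widehat U^2|c|^2ds+2\Big|\int_t^\tau U\zeta\,d\overline W\Big|.$$
By the Burkholder–Davis–Gundy inequality, the moment of order $p/2$ of the last term is at most $C(\mathbb E\widehat U_T^p\;\mathbb EJ^{p/2})^{1/2}$. We absorb $\mathbb EJ^{p/2}$ by Young's inequality and let $\tau\uparrow T$. ∎

## 3. Stability in the optimal range

### 3.1. A reverse Hölder inequality

**Lemma 3.1.** *Let $p>1$, $q=p'$, and let $c$ be predictable with $\frac12\|c\|_{\rm BMO}^2\le\ell<\Lambda(p)$. Then $w=\mathcal E(\int c\,d\overline W)$ satisfies $\mathbb E((w_T/w_\tau)^q|\mathcal F_\tau)\le C(p,\ell)$ for all stopping times $\tau$.*

*Proof.* The function $H(x)=\log(1+q/x)-(q-1)/x$ satisfies
$$H'(x)=-\frac{x-q(q-1)}{x^2(x+q)},\qquad H(q(q-1))=\Lambda(p),\qquad H(\infty)=0.$$
It therefore has a smooth inverse $g:(0,\Lambda(p))\to(q(q-1),\infty)$. With $g_0=g-q(q-1)>0$ we obtain $g'+g^2=-q^2g^2/g_0$.

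Let $\delta=(\Lambda(p)-\ell)/2$ and $G(h)=\exp\int_\delta^hg$. The process
$$h_s=\delta+\tfrac12\mathbb E\Big(\int_s^T|c_v|^2dv\,\Big|\,\mathcal F_s\Big)$$
takes values in $[\delta,\delta+\ell]$. By martingale representation, $dh=-\frac12|c|^2ds+\eta\,d\overline W$ for some $\eta$. The drift of $w^qG(h)$, divided by $w^qG(h)$, equals
$$-\frac{g_0}2|c|^2+qg\,c\cdot\eta-\frac{q^2g^2}{2g_0}|\eta|^2=-\frac{|g_0c-qg\eta|^2}{2g_0}\le0.$$
Thus $w^qG(h)$ is a non-negative supermartingale, and we can take $C=G(\delta+\ell)$. ∎

### 3.2. Proof of Theorem 1.1

(a) Fix $p_1\in(p_*,p)$. By Lemma 2.1, for each $\varepsilon>0$,
$$|c|^2\le(1+\varepsilon)4^\theta m_\theta L^2(|Z^0|^{2\theta}+|Z^1|^{2\theta})+C_\varepsilon.$$
Steps (c) and (d) of the proof of [GY, Theorem 6.3] show that ${\rm sl}_N(|Z^i|^\theta)\le s_N$ in the filtration of $\overline W$. For each $i$ choose a net attaining the bound $s_N+\varepsilon$. Let $(\sigma_j)_{j=0}^{3N}$ be a common refinement of these two nets and the equidistant net with $N$ intervals.

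Refining does not increase the maximal BMO norm of the slices [GY, Lemma 5.3]. So, for small $\varepsilon$ and then large $N$,
$$\tfrac12\|\chi_{(\sigma_{j-1},\sigma_j]}c\|^2_{\rm BMO}\le(1+\varepsilon)4^\theta m_\theta L^2(s_N+\varepsilon)^2+C_\varepsilon T/N<\Lambda(p_1).$$
In particular $\|c\|_{\rm BMO}\le C$, and $w=\mathcal E(\int\chi_{(t,T]}c\,d\overline W)$ is a martingale by (F1). We apply Lemma 3.1 to each slice, conditioning on $\mathcal F_{s\vee\sigma_{j-1}}$ for $j=3N,\dots,1$. This yields
$$\mathbb E\big((w_T/w_s)^{p_1'}\,\big|\,\mathcal F_s\big)\le C.$$

(b) We may assume $\Xi\in L_p$. Since $w_T^*\in L_{p_1'}$ and $\widehat U_T\in L_p$, Lemma 2.2(1) applies with $\sigma=T$. Hölder's inequality gives $|U_s|\le C\,\mathbb E(\Xi^{p_1}|\mathcal F_s)^{1/p_1}$. By Doob's inequality, $\|\widehat U_T\|_p\le C\|\Xi\|_p$.

(c) For stopping times $t\le\sigma\le\tau$, Fubini's theorem gives
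$$\int_\sigma^\tau\widehat U^2|c|^2ds=\widehat U_\sigma^2\int_\sigma^\tau|c|^2ds+\int_\sigma^\tau\Big(\int_v^\tau|c|^2ds\Big)d\widehat U_v^2.$$
The $\mathcal F_\sigma$-conditional expectation of this quantity is at most $\|c\|_{\rm BMO}^2\,\mathbb E(\widehat U_\tau^2|\mathcal F_\sigma)$. By (F2), the last term in Lemma 2.2(2) is at most $C\|\widehat U_T\|_p$. This proves (1.3). ∎

## 4. Optimality of the threshold

*Proof of Theorem 1.2.* We write $f=f_\theta$, $K=\log p_*$ and $\alpha=1/(p_*-1)$.

**(a) A model process.** For a Brownian motion $B$ on $[0,\infty)$ let
$$X_u=B_u-u/2,\qquad M_u=\max_{v\le u}X_v,\qquad R=M-X.$$
Stop these processes at $\tau=\inf\{u:R_u=K\}$. Recall that $M$ increases only on $\{R=0\}$. By Itô's formula, $2(R_u-1+e^{-R_u})-u$ is a martingale up to $\tau$. Hence
$$\mathbb E(\tau-\sigma|\mathcal F_\sigma)\le2\Lambda(p_*)\quad\text{for stopping times }\sigma\le\tau.\tag{4.1}$$
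Put
$$N=\alpha(e^K-e^R)e^{\alpha M},\qquad \eta=\alpha e^{R+\alpha M}.$$
Then $N_0=1$, $N_\tau=0$ and $dN=\eta(dB-du)$. Thus $e^XN$ is a non-negative local martingale that runs from $1$ to $0$. Its supremum is therefore not integrable. Since $\alpha p_*=1+\alpha$, we have
$$N^{p_*}\le e^Ke^XN,\qquad \sup N^{p_*}=e^{(1+\alpha)M_\tau}=\sup e^XN.$$
Let $\tau_j=\tau\wedge j\wedge\inf\{u:M_u=j\}$. The variables $N_{\tau_j}$ are bounded in $L_{p_*}$, have positive expectation, and tend to $0$ a.s. Consequently,
$$\rho_j(p):=\|N^*_{\tau_j}\|_p\big/\|N_{\tau_j}\|_p\longrightarrow\infty\qquad\text{for }p\in[1,p_*].\tag{4.2}$$
Indeed, for $p=p_*$ the numerator tends to infinity. For $p<p_*$ it is at least $1$, and the denominator tends to $0$.

**(b) Realization by two equations.** Fix $j$ and $h=T/3$. We run the model at a bounded rate $c_t>0$, that is,
$$u(t)=\int_0^tc^2ds,\qquad B_{u(t)}=\int_0^tc\,dW,$$
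and stop when $u(t)=\tau_j$. We shall have $c^2h\ge j$, so this happens by time $h$. For $\varepsilon_j>0$ put $\zeta_t=\varepsilon_j\eta_{u(t)}c_t$. We construct bounded predictable processes $Z^0,Z^1$, vanishing after the stop, such that before it
$$Z^1-Z^0=\zeta,\qquad f(Z^1)-f(Z^0)=c\,\zeta,\tag{4.3}$$
and such that
$$\||Z^i|^\theta\|^2_{\rm BMO}\le s_\infty^2+1/j.\tag{4.4}$$
The processes $Y^i=\int_0^\cdot Z^idW-\int_0^\cdot f(Z^i)ds$ then satisfy
$$\varepsilon_j+Y_t^1-Y_t^0=\varepsilon_jN_{u(t)}.\tag{4.5}$$

*Case $m_\theta=\frac12$.* Take $c=\sqrt{j/h}$, and define $z_c>0$ by $f'(z_c)=c$. As $\eta$ is bounded up to $\tau_j$, we have $0<\zeta<z_c$ for small $\varepsilon_j$. By strict convexity of $f$ on $[0,\infty)$, there is a unique $x\in[z_c-\zeta,z_c]$ with $f(x+\zeta)-f(x)=c\zeta$.

Since $f$ is odd, both $(x,x+\zeta)$ and $(-x-\zeta,-x)$ satisfy (4.3). We use the first pair when $\iota=(-1)^{\lfloor M\rfloor}$ equals $1$, and the second otherwise. As $\varepsilon_j\to0$, we have $|Z^i|^{2\theta}\to c^2/(4^\theta L^2)$ uniformly before the stop. So (4.1) and (1.4) give (4.4) for small $\varepsilon_j$.

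If $\theta=1$, then $x=z_c-\zeta/2$ and
$$\frac{Y_t^0+Y_t^1}2=\frac1{2L}\int_0^{u(t)}\iota\,dX-\frac L4\int_0^t\iota\,\zeta^2ds.$$
By Lemma A.2 and (4.5), for small $\varepsilon_j$ we get $|Y^i|\le1+(1+K)/(2L)$. This bound does not depend on $j$.

*Case $m_\theta>\frac12$.* Here $\theta<1$ and $\Lambda(p_*)=A_\theta^2s_\infty^2$. Take
$$c=(A_\theta\varepsilon_j^\theta\eta^\theta)^{1/(1-\theta)},\qquad\text{so that}\qquad c=A_\theta\zeta^\theta.$$
Before the stop, $c$ is a bounded Lipschitz function of the position and the running maximum of $X_{u(\cdot)}$. Hence the equation $dX_{u(t)}=c\,dW-\frac12c^2dt$ has a strong solution. Since $\eta\ge\alpha$, we have $c^2h\ge j$ for large $\varepsilon_j$.

Both $(0,\zeta)$ and $(-\zeta,0)$ satisfy (4.3). We alternate between them according to the parity of $\lfloor u(t)/\delta\rfloor$. Then
$$\int_t^h|Z^i|^{2\theta}ds\le A_\theta^{-2}\big[\tfrac12(\tau_j-u(t))+\delta\big].$$
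Together with (4.1), this gives (4.4) for small $\delta$.

**(c) Gluing.** Choose disjoint events $E_j\in\mathcal F_{T/3}$ of positive probability and disjoint intervals $I_j=(a_j,b_j]\subseteq(T/3,2T/3]$. We specify $Z$, and put
$$Y=\int_0^\cdot Z\,dW-\int_0^\cdot f(Z)ds,\qquad\xi=Y_T.$$
On $E_j$ we proceed as follows.

* During $I_j$, let $Z$ be a constant $z_j\ge1$ until $|Y|$ reaches $\varepsilon_j/2$. Let $V=Y_{b_j}$ and $\beta=\chi_{\{V>0\}}$.
* During $(2T/3,T]$, let $Z=Z^\beta$, with $Z^0,Z^1$ built as in (b) from the increments of $W$ after $2T/3$.

Everywhere else let $Z=0$.

In the clock $z_j^2t$, the process $Y$ on $I_j$ is a stopped Brownian motion with drift $-A_\theta z_j^{\theta-1}\in[-A_\theta,0]$. Itô's formula for $u_{2A_\theta}$ bounds its expected exit time, from any starting point, by $\varepsilon_j^2e^{A_\theta\varepsilon_j}$. So this phase contributes at most $z_j^{2\theta-2}\varepsilon_j^2e^{A_\theta\varepsilon_j}$ to the squared BMO norm of $|Z|^\theta$. We make this at most $1/j$ by taking $z_j$ large if $\theta<1$, and $\varepsilon_j$ small if $\theta=1$.

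As $z_j\to\infty$, the variable $V-\varepsilon_j(\beta-\frac12)$ tends to $0$ in $L_{p_*}$, and $\mathbb P(\beta=1|E_j)$ has a limit in $(0,1)$.

Decoupling with $\varphi=\chi_{I_j}$ changes nothing off $E_j$. On $E_j$ it replaces $(V,\beta)$ by an independent copy $(V',\beta')$ and leaves $Y^0,Y^1$ unchanged. By (4.5), on $E_j$,
$$Y_{2T/3+t}-Y^\varphi_{2T/3+t}=(\beta-\beta')\varepsilon_jN_{u(t)}+\big[V-V'-\varepsilon_j(\beta-\beta')\big].$$
The bracket tends to $0$ in $L_{p_*}$ as $z_j\to\infty$. By independence, we can therefore fix $z_j$ so large that
$$\big\|\sup_s|Y_s-Y_s^\varphi|\big\|_p\ge\tfrac12\rho_j(p)\,\|\xi-\xi^\varphi\|_p>0\qquad\text{for all }p\in[1,p_*].$$
With (4.2) this proves (3).

None of these choices depends on $\mathbb P(E_j)$, and $Z$ is bounded on each $E_j$. Choosing the probabilities small enough gives (2). On $E_j$ the squared BMO norm of $|Z|^\theta$ is at most $s_\infty^2+2/j$. Equidistant nets therefore give $\lim_N{\rm sl}_N(|Z|^\theta)\le s_\infty$. A strict inequality would contradict Theorem 1.1 at $p=p_*$. This proves (1). ∎

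**Remark 4.1.** In (b) one may also stop when $|Y^0|$ reaches a high level. By bounded convergence this changes $\rho_j(p)$ arbitrarily little. Then $Y$ is bounded on each $E_j$, and small $\mathbb P(E_j)$ give $\mathbb E\exp(e^{kY_T^*})<\infty$ for all $k$. Hence Theorem 1.3(1) is false for $q=p$.

## 5. Stability and uniqueness without a BMO condition

In this section $f(\cdot,0,0)$ is bounded, and we use the notation of Section 2.

### 5.1. The sub-quadratic case

**Lemma 5.1.** *Let $\theta\in(0,1)$, $r=2\theta/(1-\theta)$ and $S=1+Y^*$. For each $\lambda>0$ there is a $\mu>0$ such that, for every interval $I\subseteq[0,T]$,*
$$\mathbb E\exp\Big(\lambda\int_I|Z|^{2\theta}ds\Big)\le2\Big[\mathbb E\,S_T^{1/4}\exp\Big(\mu\int_IS^rds\Big)\Big]^{1/2}.$$

*Proof.* Let $J=\int_I|Z|^2S^{-2}ds$ and $N=-2\int_IYZS^{-2}dW$, so that $\langle N\rangle\le4J$. In Itô's formula for $Y^2/S^2+2\log S$, the $dS$-term is non-negative. Hence
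$$J\le1+2\log S_T+2\int_I|f(s,Y,Z)|S^{-1}ds+N.$$
By Young's inequality,
$$2|f|/S\le C+C(|Z|/S)^{1+\theta}S^\theta\le\tfrac12|Z|^2S^{-2}+CS^r.$$
Thus $N\ge J/2-\Gamma$ with $\Gamma=1+2\log S_T+C\int_IS^rds$, and
$$\mathbb Ee^{J/32-\Gamma/8}\le\mathbb Ee^{N/8-\langle N\rangle/128}\le1.$$
Young's inequality also gives $\lambda|Z|^{2\theta}\le\frac1{64}|Z|^2S^{-2}+C_\lambda S^r$. We conclude by the Cauchy–Schwarz inequality. ∎

*Proof of Theorem 1.3(1).* By Lemmas 2.1 and 5.1, all exponential moments of $\int_0^T|c|^2ds$ are bounded uniformly in $\varphi,\psi$. The same then holds for all moments of $\sup w$ and $\sup w^{-1}$, where $w=\mathcal E(\int\chi_{(t,T]}c\,d\overline W)$.

Assume $\Xi\in L_q$. Lemma 2.2(1) gives $|U_s|\le C\,\mathbb E(\Xi\,\sup w\,\sup w^{-1}|\mathcal F_s)$. For $p<p_1<q$, the inequalities of Doob and Hölder yield $\|\widehat U_T\|_{p_1}\le C\|\Xi\|_q$. Lemma 2.2(2) and Hölder's inequality finish the proof. ∎

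*Proof of Theorem 1.4(1) for $\theta<1$.* Take two solutions in $\mathcal C_r$, and fix a large $\lambda$. By Lemmas 2.1 and 5.1, there is an $h>0$ such that $\mathbb E\exp(\lambda\int_I|c|^2ds)<\infty$ whenever $|I|\le h$. On such an interval the stochastic exponential of $\int c\,d\overline W$ is an $L_2$-martingale. By Lemma 2.2(1), $U$ vanishes on $I$ if it vanishes at the right endpoint. Backward induction gives $U=0$, and hence $\zeta=0$. ∎

### 5.2. The quadratic case

Let $\theta=1$ and
$$S=(Y^0)^*\vee(Y^1)^*,\qquad X=\tfrac12(Y^0+Y^1),\qquad z=\tfrac12(\overline Z^0+\overline Z^1).$$
We have $2(|Z^0|^2+|Z^1|^2)=4|z|^2+|\zeta|^2$, so Lemma 2.1 gives
$$|c|\le L\big(\sqrt2+\sqrt{4|z|^2+|\zeta|^2}\big).\tag{5.1}$$
Note that $|z|\sqrt{4|z|^2+|\zeta|^2}\le2|z|^2+|\zeta|^2/4$ and $|f^i(\cdot,Y^i,Z^i)|\le C(1+S+|Z^i|)+L|Z^i|^2$. It follows that
$$dX=\beta\,ds+z\,(d\overline W-c\,ds),\qquad|\beta|\le3L|z|^2+C(1+S+|z|+|\zeta|^2).\tag{5.2}$$
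The coefficient $3L$ is the source of the critical value $6L$.

*Proof of Theorem 1.3(2).* (a) By Lemma A.3, all moments of $\Xi$ and $\int_0^T|c|^2ds$, as well as $\mathsf V_p$, are bounded uniformly in $\varphi,\psi,t$. In particular, $\mathbb E\Xi^p\le C(\mathbb E\Xi)^{1/2}$. In view of Lemma 2.2(2), it suffices to prove, for every $p$ and all small $\delta>\|\Xi\|_1$, that
$$\|\widehat U_T\|_p\le C\exp(-[\log(1/\delta)]^\alpha).\tag{5.3}$$
Define $n\ge1$ by $e^{kn}=\log(1/\delta)$. Let $\sigma$ be the first time $s\ge t$, capped at $T$, at which
$$S_s\ge n\quad\text{or}\quad\int_t^s|a|dv\ge1\quad\text{or}\quad\int_t^s(|z|^2+|\zeta|^2)dv\ge\ell.$$
For large $\ell$, the event $E=\{\sigma<T\}\cup\{S_T\ge n\}$ has probability at most $C\delta$. Take $w$ and $\Theta$ from Lemma 2.2(1), and let $d\mathbb Q=w_T\,d\mathbb P$.

(b) Fix $6L<\gamma_1<\gamma<(1-\alpha)k$, and let $\tau$ be a stopping time with $t\le\tau\le\sigma$. Itô's formula for $U^2$ gives $\mathbb E_{\mathbb Q}(\int_\tau^\sigma|\zeta|^2ds|\mathcal F_\tau)\le Cn^2$. By (5.2), the $\mathbb Q$-drift of $u_{\gamma_1}(X)$ on $(t,\sigma]$ is at least
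$$\tfrac12|z|^2-Ce^{\gamma_1n}(n+|\zeta|^2).$$
With (5.1) we obtain
$$\mathbb E_{\mathbb Q}\Big(\int_\tau^\sigma|c|^2ds\,\Big|\,\mathcal F_\tau\Big)\le H:=Ce^{\gamma n},$$
where $C\ge1$ does not depend on $\ell$ or $n$. For $\varepsilon=1/(6H)$, the Cauchy–Schwarz inequality and (F1) give
$$\mathbb E\big((w_T/w_s)^{1+\varepsilon}|\mathcal F_s\big)=\mathbb E_{\mathbb Q}\big((w_T/w_s)^{\varepsilon}|\mathcal F_s\big)\le\mathbb E_{\mathbb Q}\Big(e^{3\varepsilon\int_{s\wedge\sigma}^\sigma|c|^2dv}\Big|\mathcal F_s\Big)^{1/2}\le\sqrt2.$$

(c) Let $q=1+6H$ and $\Theta_0=\Theta\chi_{\{S_t<n\}}$. Then $\Theta_0\le3n$ and $\mathbb E\Theta_0\le Cn\delta$. On $\{S_t<n\}$, Lemma 2.2(1) and (b) give $|U_{s\wedge\sigma}|\le C\,\mathbb E(\Theta_0^q|\mathcal F_s)^{1/q}$. For small $\delta$ we have $2q\ge p$, so Doob's $L_2$-inequality yields
$$\|\widehat U_T\|_p\le C\|\Theta_0\|_{2q}+\|2S_T\chi_E\|_p\le Cn\,\delta^{1/(2q)}+C\delta^{1/(2p)}.$$
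Since $q\le C[\log(1/\delta)]^{\gamma/k}$ and $1-\gamma/k>\alpha$, this proves (5.3). ∎

The critical exponent needs a different argument.

*Proof of Theorem 1.4(1) for $\theta=1$.* Let $\gamma=6L$, and suppose that there are two different solutions in $\mathcal C_\gamma$. After relabelling, there are $t_0<T$, an integer $n_0\ge2$ and $E\in\mathcal F_{t_0}$ with $\mathbb P(E)>0$, such that $U_{t_0}\ge1/n_0$ and $S_{t_0}<n_0$ on $E$. All integrals below start at $t_0$.

**(a) A change of measure.** For integers $n\ge n_0$ let $\tau_n=\inf\{s\ge t_0:S_s\ge n\}\wedge T$. Consider
$$\Pi=\frac{\chi_E}{\mathbb P(E)U_{t_0}}\,e^{\int b\,ds}\,\mathcal E\Big(\int c\,d\overline W\Big)\,U,$$
stopped at the first zero of $U$ after $t_0$. By (2.2), Lemma A.3 and (F1), it is a non-negative martingale with mean one up to each $\tau_n$. Hence $d\mathbb Q_n=\Pi_{\tau_n}d\mathbb P$ defines probability measures with $\mathbb Q_n=\mathbb Q_j$ on $\mathcal F_{\tau_j}$ for $j\le n$. Write $\mathbb E_n$ for their expectations.

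Under $\mathbb Q_n$ we have $U>0$ on $[t_0,\tau_n]$. Since $U_T=0$, this forces $\tau_n<T$ and $S_{\tau_n}=n$. With $\eta=\zeta/U$, the process $\widehat W=\overline W-\int(c+\eta)ds$ is a $\mathbb Q_n$-Brownian motion on $[t_0,\tau_n]$, and
$$d\log U=(\tfrac12|\eta|^2-b)ds+\eta\,d\widehat W.$$
As $U\le2n$, localization gives the first of the estimates
$$\mathbb E_n\int^{\tau_n}|\eta|^2ds\le C\log n,\qquad\mathbb E_n\int^{\tau_n}S\,ds=o(n).\tag{5.4}$$
The second holds because its left-hand side is at most $Tj+n(\mathbb E_n\tau_n-\mathbb E_j\tau_j)$ for $n_0\le j\le n$, and the sequence $\mathbb E_j\tau_j$ is increasing and bounded.

**(b) A lower bound for the clock.** Let $v=1+\int|z|^2ds$ and $N=\int(c+\eta)d\widehat W$. Under $\mathbb Q_j$ we have $\log\Pi=-\log\mathbb P(E)+N+\frac12\langle N\rangle$, and
$$\begin{aligned}
\mathbb Q_j\big(\log\Pi_{\tau_j}\le\tfrac12e^{\gamma j}\big)&\le\exp(\tfrac12e^{\gamma j})\,\mathbb P(S_T\ge j)\le C\exp(-\tfrac12e^{\gamma j}),\\
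\mathbb Q_j\big(N_{\tau_j}-\tfrac12\langle N\rangle_{\tau_j}>j\big)&\le e^{-j},\\
\mathbb Q_j\Big(\int^{\tau_j}|\eta|^2ds>j^3\Big)&\le Cj^{-2}.
\end{aligned}$$
Outside these three events, (5.1) and $|\zeta|\le2j|\eta|$ give $e^{\gamma j}\le C(j^5+v_{\tau_j})$. Since $v\ge1$, this implies $e^{\gamma j}\le Cv_{\tau_j}$.

The three bounds are summable in $j$. Hence there is a $C_0>e^{\gamma n_0}$, independent of $n$, such that with $\mathbb Q_n$-probability at least $\frac12$ we have $e^{\gamma S}<C_0v$ on all of $[t_0,\tau_n]$. For $\sigma=\tau_n\wedge\inf\{s\ge t_0:e^{\gamma S_s}\ge C_0v_s\}$ this gives
$$\mathbb E_n\log v_\sigma\ge\tfrac12(\gamma n-\log C_0).\tag{5.5}$$

**(c) An upper bound for the clock.** Let $u=u_\gamma$. Since $|X|+U/2\le S$, on $[t_0,\sigma]$ we have $|u'(X)|/v\le Ce^{-\gamma U/2}$. Thus $G=u(X)/v$ is bounded independently of $n$, and $|u'(X)||\zeta|^2/v\le C|\eta|^2$. Put
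$$y=|u'(X)||z|/v,\qquad\kappa=1+S+|\eta|^2+|z|^2/v^2.$$
Then $d\langle G\rangle=y^2ds$. The $\mathbb Q_n$-drift of $X$ is $\beta+z\cdot\eta$. By (5.2), $u''=1+6L|u'|$ and $\gamma u\le|u'|$, the drift of $G$ equals
$$\frac{\frac12u''|z|^2+u'(\beta+z\cdot\eta)}v-\frac{u|z|^2}{v^2}\ \ge\ \frac{|z|^2}{2v}-C(\kappa+y\sqrt\kappa).$$
As $0\le G\le C$, the drift of $G+G^2$ is at least
$$\frac{|z|^2}{2v}+y^2-C(\kappa+y\sqrt\kappa)\ \ge\ \frac{|z|^2}{2v}-C\kappa.$$
Now $\int|z|^2v^{-1}ds=\log v$ and $\int|z|^2v^{-2}ds\le1$. Localization and (5.4) give
$$\mathbb E_n\log v_\sigma\le C+C\,\mathbb E_n\int^{\tau_n}\kappa\,ds=o(n),$$
which contradicts (5.5). ∎

## 6. Examples of non-uniqueness

*Proof of Theorem 1.4(2).*

**(a) The generator.** If $\theta<1$ or $k<2L$, let $f=f_\theta$. Otherwise let
$$f(z)=2L\int_0^z|x|\,\omega(\log_2|x|)\,dx,$$
where $\omega:\mathbb R\to[-1,1]$ is smooth and $1$-periodic, with $\omega(0)=1$. Then (1.2) holds, $f'$ is Lipschitz, and $f(2z)=4f(z)$. If $\omega=-1$ outside a small neighbourhood of $\mathbb Z$, then $f(1)$ is close to $-L$. Since $k<6L$, we can thus arrange that $2L-f(1)>k/2$.

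In all cases $f$ is odd, and for some $C_1>0$,
$$|f(z+x)-f(z)-f'(z)x|\le\tfrac12C_1x^2\qquad(|z|\ge1,\ x\in\mathbb R).\tag{6.1}$$
For a positive integer $j_0$, to be chosen below, put
$$z_j=2^{j+j_0},\qquad c_j=f'(z_j)=L(2z_j)^\theta,\qquad\mu_j=\frac{z_jc_j-f(z_j)}{z_j^2}.$$
If $\theta<1$, then $\mu_j=\theta A_\theta z_j^{\theta-1}$. If $\theta=1$, then $\mu_j$ is a constant $\mu>k/2$. In particular, $(\mu_j)$ is positive and non-increasing.

**(b) A stopping time.** Let $t_j=Tj/(j+1)$ and $h_j=t_j-t_{j-1}$. Put $z(t)=z_j$ and $c(t)=c_j$ on $(t_{j-1},t_j]$. We work on the canonical space $C[0,T)$ with Wiener measure $\mathbb P$. Let $\mathbb Q$ be the measure under which $\widehat W=W-\int_0^\cdot c\,ds$ is a Brownian motion. The two measures are equivalent on $\sigma(W_s:s\le t)$ for each $t<T$. Define
$$X=\int_0^\cdot z\,dW-\int_0^\cdot f(z)\,ds,\qquad M_t=\max_{s\le t}X_s,\qquad R=M-X.$$
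For $\ell\ge2$ define the increasing sequence $(d_j)$ by $2\mu_jd_j=\ell+2\log(jz_j)$. Let $\tau$ be the first time $t$ at which, for some $j$, one of the following happens:

* $t\in[t_{j-1},t_j]$ and $R_t\ge d_j$;
* $t=t_j$ and $W_{t_j}-W_{t_{j-1}}<c_jh_j/2$.

Put $\tau=T$ if there is no such time. The second rule gives
$$\mathbb P(\tau>t_j)\le\exp(-c_j^2h_j/8),\qquad\text{where }c_j^2h_j\ge4^{\theta j}j^{-2}/C.\tag{6.2}$$
In particular, $\tau<T$ holds $\mathbb P$-a.s.

Under $\mathbb Q$, the second rule applies at $t_j$ with probability at most $\exp(-c_j^2h_j/8)$. On $[0,t_j]$ the $\mathbb Q$-drift of $X$ is at least $\mu_jz^2$. Hence the drift of $u_{2\mu_j}(R)$ is at most $z^2/2$, and optional stopping gives
$$\mathbb Q(R^*_{t_j}\ge d_j)\le\frac{Tz_j^2}{2u_{2\mu_j}(d_j)}\le4T\mu_1^2e^{-\ell}j^{-2}.$$
Taking $j_0$ and $\ell$ large, we obtain $\mathbb Q(\tau=T)>0$.

**(c) A first solution.** Let $\iota=(-1)^{\lfloor M\rfloor}$ and
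$$Z=\iota z\chi_{[0,\tau]},\qquad Y=\int_0^{\cdot\wedge\tau}\iota\,dX,\qquad\xi=Y_\tau\quad(\mathbb P\text{-a.s.}).$$
Since $f$ is odd, $(Y,Z)$ solves (1.1) under $\mathbb P$. By Lemma A.2, $Y_T^*\le1+d_j$ on $\{\tau\le t_j\}$. Moreover,
$$(2+d_j)^k\le Cj^k2^{k(1-\theta)j}\quad(\theta<1),\qquad e^{k(2+d_j)}\le C(j2^j)^{k/\mu}\quad(\theta=1).$$
In both cases the right-hand side is $o(4^{\theta j}j^{-2})$. By (6.2), every solution whose first component stays within distance $1$ of $Y$ belongs to $\mathcal C_k$.

**(d) Further solutions.** For $t<T$ let
$$g(t,x)=\chi_{\{t\le\tau\}}\big[f(Z_t+x)-f(Z_t)-c(t)x\big].$$
Since $f'$ is even, (6.1) gives $|g(t,x)|\le\frac12C_1x^2$. The processes $W$ and $\widehat W$ generate the same filtration. So for $\varepsilon\in(0,1]$, (F3) provides under $\mathbb Q$ a solution of
$$U_t=\varepsilon\chi_{\{\tau=T\}}+\int_t^Tg(s,\zeta_s)ds-\int_t^T\zeta_s\,d\widehat W_s$$
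with $U$ bounded. By Itô's formula, $e^{C_1U}$ and $e^{-C_1U}$ are bounded $\mathbb Q$-submartingales. It follows that
$$0\le U\le\varepsilon,\qquad U_\tau=0\text{ on }\{\tau<T\},\qquad U_0>0,$$
where the last assertion uses $\mathbb Q(\tau=T)>0$. On each interval $[0,\tau\wedge t_j]$ we have
$$dU=\zeta\,dW-[f(Z+\zeta)-f(Z)]\,dt.$$

Choose versions of $U$ and $\zeta$ that are predictable for the uncompleted filtration. By equivalence of the measures up to each $t_j$, these relations also hold under $\mathbb P$. Since $\tau<T$ holds $\mathbb P$-a.s., the pair
$$\big(Y+U_{\cdot\wedge\tau},\ Z+\zeta\chi_{[0,\tau]}\big)$$
solves (1.1) with the same $\xi$. It belongs to $\mathcal C_k$, and its initial value lies in $(0,\varepsilon]$. Letting $\varepsilon\downarrow0$ produces infinitely many solutions.

**(e) Failure of stability.** Carry out the construction on $[T/2,T]$, using only the increments of $W$ after $T/2$. By (F3), each solution extends to $[0,T/2]$ with $Y$ bounded there.

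Now take two solutions on $[T/2,T]$ with different, deterministic, initial values. Select between them according to the sign of $W_{T/2}$, and again extend by (F3). For this solution, $\varphi=\chi_{(0,T/2]}$ and $\psi=t=0$ give $\Xi=0$. On the other hand, $Y_{T/2}^\varphi\ne Y_{T/2}$ with probability $\frac12$. ∎

**Remark 6.1.** For $k<2L$, uniqueness in $\mathcal C_k$ also fails for $d=2$ and $f(z)=L(z_1^2-z_2^2)$. Indeed, steps (b)–(d) remain valid for the random generator $x\mapsto\iota_tLx^2$, which has the same value and derivative at $Z_t$ as $Lx|x|$. Drive this construction by the Brownian motion that follows the first coordinate of $W$ while $\iota=1$, and the second while $\iota=-1$. It is defined successively between the switching times. Placing the scalar integrand in the active coordinate gives the required solutions.

## Appendix. Technical facts

We use the following known results.

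**(F1)** [Ka, Theorems 2.2 and 2.3] If $\|c\|_{\rm BMO}<\infty$, then $\mathcal E(\int c\,dW)$ is a uniformly integrable martingale. If $\|c\|_{\rm BMO}^2\le\frac12$, then $\mathbb E(\exp\int_\tau^T|c|^2ds\,|\,\mathcal F_\tau)\le2$ for all stopping times $\tau$.

**(F2)** (Garsia–Neveu for $q\ge1$, Lenglart for $q<1$; see [LLP].) Let $A,B$ be continuous, adapted, non-negative and non-decreasing, with $A$ starting at $0$. If $\mathbb E(A_\tau-A_\sigma|\mathcal F_\sigma)\le\mathbb E(B_\tau|\mathcal F_\sigma)$ for all stopping times $\sigma\le\tau$, then $\mathbb EA_T^q\le C_q\mathbb EB_T^q$ for every $q>0$.

**(F3)** [Ko, Theorem 2.3] A scalar BSDE with bounded terminal value and a predictable generator $g(t,z)$, continuous in $z$ and with $|g(t,z)|\le C(1+|z|^2)$, has a solution with bounded first component.

**Lemma A.1.** *For $x,y>0$ and $\theta\in[0,1]$,*
$$\Big(\int_0^1((1-v)x+vy)^\theta dv\Big)^2\le m_\theta(x^{2\theta}+y^{2\theta}).$$

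*Proof.* For $\theta\ge\frac12$ use the Cauchy–Schwarz inequality and the convexity of $x^{2\theta}$. Let $\theta<\frac12$. By homogeneity we may take $x=e^{s/2}$ and $y=e^{-s/2}$ with $s\neq0$. The claim then reads
$$\frac{\cosh((1+\theta)s)-1}{(1+\theta)^2(\cosh s-1)}\le2m_\theta\cosh(\theta s).$$
With $\nu=m_\theta(1+\theta)^2\ge1$, this is equivalent to
$$h(s):=(\nu-1)\cosh((1+\theta)s)+\nu\cosh((1-\theta)s)-2\nu\cosh(\theta s)+1\ge0.$$
We have $h(0)=h'(0)=0$ and $h''(0)=2\nu-(1+\theta)^2\ge0$. Since $1\pm\theta\ge\theta$, also $h''(s)\ge h''(0)\cosh(\theta s)\ge0$. ∎

**Lemma A.2.** *Let $X$ be a continuous semimartingale with $X_0=0$ and running maximum $M$. Then $|\int_0^t(-1)^{\lfloor M\rfloor}dX|\le1+M_t-X_t$.*

*Proof.* Let $n=\lfloor M_t\rfloor$. The integral equals $X_t-n$ for even $n$, and $1-(X_t-n)$ for odd $n$. Moreover, $X_t-M_t\le X_t-n<1$. ∎

**Lemma A.3.** *Let $\theta=1$, let $f(\cdot,0,0)$ be bounded, and let $(Y,Z)$ be a solution. If $Y$ is bounded on a stochastic interval $(\sigma,\tau]$, then $\chi_{(\sigma,\tau]}Z\in{\rm BMO}$. If $Y_T^*$ has all exponential moments, then $\int_0^T|Z|^2ds$ has all moments.*

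*Proof.* This is the usual a priori estimate (cf. [BH1]). For $\gamma=4L$ we have $|f(s,y,z)|\le C(1+|y|)+\frac\gamma2|z|^2$. Hence the drift of $u_\gamma(Y)$ is at least $\frac12|Z|^2-Ce^{2\gamma|Y|}$. Localizing and taking conditional expectations gives the first claim. For the second, note that
$$\tfrac12\int_0^\tau|Z|^2ds\le Ce^{2\gamma Y_T^*}+\Big|\int_0^\tau u_\gamma'(Y)Z\,dW\Big|,$$
and argue as in Lemma 2.2(2). ∎

## References

[AY] J. Azéma, M. Yor, *Une solution simple au problème de Skorokhod*, Sém. Probab. XIII, Springer, 1979.

[BE] P. Briand, R. Elie, *A simple constructive approach to quadratic BSDEs with or without delay*, Stochastic Process. Appl. 123 (2013).

[BH1] P. Briand, Y. Hu, *BSDE with quadratic growth and unbounded terminal value*, Probab. Theory Related Fields 136 (2006).

[BH2] P. Briand, Y. Hu, *Quadratic BSDEs with convex generators and unbounded terminal conditions*, Probab. Theory Related Fields 141 (2008).

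[BR] P. Briand, A. Richou, *On the uniqueness of solutions to quadratic BSDEs with non-convex generators*, arXiv:1801.00157.

[DHR] F. Delbaen, Y. Hu, A. Richou, *On the uniqueness of solutions to quadratic BSDEs with convex generators and unbounded terminal conditions*, Ann. Inst. Henri Poincaré Probab. Stat. 47 (2011).

[FH] S. Fan, Y. Hu, *Existence, uniqueness, comparison theorem and stability theorem for unbounded solutions of scalar BSDEs with sub-quadratic generators*, arXiv:1909.10081.

[FHT1] S. Fan, Y. Hu, S. Tang, *On the uniqueness of solutions to quadratic BSDEs with non-convex generators and unbounded terminal conditions*, arXiv:1905.12675.

[FHT2] S. Fan, Y. Hu, S. Tang, *1D nonlinear backward stochastic differential equations: a unified theory and applications*, arXiv:2309.06233.

[FHT3] S. Fan, Y. Hu, S. Tang, *Systems of quadratic BSDEs with unbounded terminal data*, arXiv:2611.29271.

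[Fö] H. Föllmer, *The exit measure of a supermartingale*, Z. Wahrsch. Verw. Gebiete 21 (1972).

[GY] S. Geiss, J. Ylinen, *Decoupling on the Wiener space, related Besov spaces, and applications to BSDEs*, Mem. Amer. Math. Soc. 272 (2021); arXiv:1409.5322.

[Ka] N. Kazamaki, *Continuous Exponential Martingales and BMO*, Lecture Notes in Math. 1579, Springer, 1994.

[Ko] M. Kobylanski, *Backward stochastic differential equations and partial differential equations with quadratic growth*, Ann. Probab. 28 (2000).

[LLP] E. Lenglart, D. Lépingle, M. Pratelli, *Présentation unifiée de certaines inégalités de la théorie des martingales*, Sém. Probab. XIV, Springer, 1980.

[Va] V. Vasyunin, *The sharp constant in the reverse Hölder inequality for Muckenhoupt weights*, St. Petersburg Math. J. 15 (2004), 49–79.

[WZF] Y. Wang, Y. Zhang, S. Fan, *On the uniqueness of solutions to quadratic BSDEs with non-convex generators and unbounded terminal conditions: the certain exponential moment case*, arXiv:2409.13463.

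[Xi] H. Xing, *On backward stochastic differential equations and strict local martingales*, Stochastic Process. Appl. 122 (2012).
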